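\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{^{\top}}

\begin{document}

\title{Reconstructing a heavy ion collision\\ from its charge correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For charges diffusing in a boost-invariant plasma, we prove that the final two-point functions of isospin, baryon number and strangeness determine the temperature, the susceptibility matrix and the diffusion matrix at all earlier times. Under explicit regularity conditions, this requires no parametrisation and no knowledge of the initial state, and exact data in an arbitrarily small acceptance are enough. The Coulomb force is essential for the result.
\end{abstract}

\section{Introduction}

Conserved charges can only be rearranged by transport, so their fluctuations keep some memory of the quark gluon plasma~\cite{AHM,JK,BDP,SS}. Rajantie~\cite{R} studied this memory for one charge diffusing in a boost-invariant medium. He wrote the final rapidity correlator as a superposition of Gaussians, one for each moment at which the equilibrium fluctuation changes, and argued that it is informative about the separate stages of the collision. For electric charge he found that the Coulomb force damps the signal, and left open how much survives.

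The calculation of correlators from an assumed history has since advanced considerably. Ling, Springer and Stephanov~\cite{LSS} added the transverse directions to the analytic solution. Other work includes realistic flow~\cite{Pratt}, a diffusion matrix that couples the charges~\cite{Greif,Pihan}, and causal diffusion~\cite{KP,Savchuk}.

Less is known in the opposite direction. Sakaida et al.~\cite{Sakaida} showed that a non-monotonic rapidity dependence implies a non-monotonic susceptibility. Quantitative analyses vary a finite number of parameters, using either correlations~\cite{Savchuk,PMR,PP} or mean yields~\cite{Monnai}. Pratt and Plumberg~\cite{PP} observed that transverse separations help to distinguish diffusion from the initial spread of the charges, and we will build on that idea. To our knowledge, it has not been shown that the correlators determine the history.

In this paper we prove that they do, in the model of Refs.~\cite{R,LSS} extended to three coupled charges with the Coulomb force. The unknowns are nine functions of time and the whole initial correlator. Two facts make the reconstruction possible. The expansion is anisotropic, so the longitudinal and transverse widths of the Gaussians together reveal when each was produced. The Coulomb force breaks isospin, and the correlations that this generates reveal the temperature and the mixing of the charges. We also obtain a bound on the Coulomb damping in terms of two moments of the electric charge correlator.

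\section{Coupled diffusion with long-range forces}

We use the metric $ds^2=d\tau^2-\tau^2d\eta^2-dx_\perp^2$, write $x=(\eta,x_\perp)$, and measure lengths in a fixed unit. The plasma is homogeneous, neutral and at rest in these coordinates for $0<\tau_0\le\tau\le\tau_f$. At linear order, charge fluctuations then decouple from energy and momentum~\cite{LSS}.

Let $n=(n_0,n_1,n_2)$ be the densities of $I_3$, $B$ and $S$. The electric charge density is $e\,q\tr n$, with $q=(1,\frac12,\frac12)$. The medium has temperature $T(\tau)$, susceptibility matrix $\chi(\tau)$ and diffusion matrix $D(\tau)$. Both $\chi$ and the conductivity matrix $D\chi$ are symmetric and positive definite. We assume that $\chi$ and $D$ respect isospin. Each then consists of a $00$ entry and a $2\times2$ isoscalar block, which we denote by a hat. They need not commute with each other, or with themselves at other times.

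In an orthonormal frame, the currents and their thermal noise are
\begin{align}
\vec\jmath&=-D\vec\nabla n+eD\chi q\,\vec E+\vec\xi,\\
\langle\xi^i(\tau,x)\,\xi^j(\tau',x')\tr\rangle
&=2TD\chi\,\tau^{-1}\delta^{ij}\delta(\tau-\tau')\delta^3(x-x').
\end{align}
The continuity equation involves $\vec E$ only through Gauss's law $\vec\nabla\cdot\vec E=e\,q\tr n$, so the radiation field drops out exactly. Let $G(\tau,x-x')=\langle\rho(x)\rho(x')\tr\rangle$ be the correlator of the comoving densities $\rho=\tau n$, and define
\begin{equation}
C=\tau T\chi,\qquad \gamma=\frac{e^2}{\tau T},\qquad
\kappa^2=\frac{k_\eta^2}{\tau^2}+k_\perp^2 .
\end{equation}
A Fourier mode of $\rho$ relaxes with the matrix $L=\kappa^2D+\gamma DCqq\tr$ and is driven by noise of strength $2\kappa^2DC$. Hence
\begin{equation}
\dot G=-LG-GL\tr+2\kappa^2DC .
\label{eq:G}
\end{equation}
For one charge and $k_\perp=0$, this is the equation of Ref.~\cite{R}. The initial value $G(\tau_0,k)$ may be any bounded continuous covariance matrix.

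Because $C^{-1/2}DC^{1/2}$ is symmetric and positive, there is a block-diagonal matrix $R$ such that
\begin{equation}
C=RR\tr,\qquad D=R\Lambda R^{-1},\qquad
\Lambda={\rm diag}(\lambda_0,\lambda_1,\lambda_2).
\label{eq:R}
\end{equation}
Its columns are the diffusion modes, and $u=R\tr q$ gives their electric charges. Substituting $G=R(1+h)R\tr$ in Eq.~(\ref{eq:G}) yields
\begin{equation}
\dot h=-(\kappa^2\Lambda+K)h-h(\kappa^2\Lambda+K)\tr-F,
\label{eq:h}
\end{equation}
where
\begin{equation}
A=R^{-1}\dot R,\qquad K=A+\gamma\Lambda uu\tr,\qquad F=K+K\tr .
\label{eq:F}
\end{equation}

A \emph{history} consists of $\tau_0$, $\tau_f$, the functions $T$, $\chi$, $D$, and the initial correlator. We call it \emph{regular} if $[\tau_0,\tau_f]$ divides into finitely many closed intervals, or stages, on each of which the following hold.
\begin{enumerate}
\item[(a)] $T$ and the $\lambda_i$ are positive and continuous, and $R$ can be chosen invertible and continuously differentiable.
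\item[(b)] Any two of the $\lambda_i$ are either equal throughout, or different at all interior times.
\item[(c)] $F_{00}\ne0$ throughout. Also $u_1u_2\ne0$ throughout, unless $\lambda_1\equiv\lambda_2$.
\end{enumerate}
The coefficients may jump between stages, as at a phase transition, while $G$ is continuous. Since
\begin{equation}
F_{00}=\dot C_{00}/C_{00}+2\gamma\lambda_0C_{00},
\end{equation}
the first part of (c) holds whenever the comoving isospin susceptibility does not decrease within a stage. This includes adiabatic expansion at constant $C$ and a rise through the crossover. The second part says that both isoscalar modes are electrically charged, as are the light and strange quark modes.

We take $u_0>0$. If $\lambda_1\not\equiv\lambda_2$, we choose labels and signs so that $\lambda_1<\lambda_2$ in the interior and $u_1,u_2>0$. If $\lambda_1\equiv\lambda_2$, we may replace $\hat R$ by $\hat RO$ with $O$ orthogonal. Solving $\dot O=-\frac12(\hat A-\hat A\tr)O$ makes the new $\hat A$ symmetric, and still allows us to set $\hat R=\hat C^{1/2}$ at any one time.

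\section{Superposition of Gaussians}
\label{sec:gauss}

Fix a time $\tau_*\in(\tau_0,\tau_f]$ and an earlier time $\tau_-$ in the same stage. A subscript $*$ denotes the limit as $\tau$ increases to $\tau_*$. We write $\kappa^2=z\cdot w(\tau)$, with $z=(k_\eta^2,k_\perp^2)$ and $w=(\tau^{-2},1)$.

Let $U$ solve $\dot U=U(\kappa^2\Lambda+K)$ with $U_*=1$. Then Eq.~(\ref{eq:h}) gives
\begin{equation}
h_*=(UhU\tr)(\tau_-)-\int_{\tau_-}^{\tau_*}d\tau\,UFU\tr .
\label{eq:duh}
\end{equation}
Gronwall's inequality gives
\begin{equation}
\|U(\tau)\|\le\exp\int_\tau^{\tau_*}dt\,\bigl(\|K\|-\kappa^2\min_i\lambda_i\bigr).
\end{equation}
Applied stage by stage, this shows that $h$ is bounded in $k$. The first term of Eq.~(\ref{eq:duh}), which contains everything before $\tau_-$, is therefore $O(e^{-\epsilon(z_1+z_2)})$ for some $\epsilon>0$.

For the second term, split $K=K_d+K_o$. The subscript $d$ keeps the entries $ij$ with $\lambda_i\equiv\lambda_j$, and $o$ keeps the rest. By Eq.~(\ref{eq:F}) and our conventions, $K_d$ is symmetric. Define
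\begin{equation}
\dot V=VK_d,\qquad V_*=1,\qquad \Theta=VFV\tr .
\label{eq:V}
\end{equation}
Since $K_d$ commutes with $\Lambda$ at all times in the stage, $U=V\exp(-\int_\tau^{\tau_*}\kappa^2\Lambda\,dt)$ at zeroth order in $K_o$. At this order,
\begin{equation}
(UFU\tr)_{ij}=\Theta_{ij}(\tau)e^{-z\cdot s_{ij}(\tau)},\qquad
s_{ij}(\tau)=\int_\tau^{\tau_*}dt\,(\lambda_i+\lambda_j)\,w .
\label{eq:arc}
\end{equation}
The two components of $s$ measure the longitudinal and transverse squared widths of a Gaussian. As $\tau$ varies, $s_{ij}(\tau)$ traces an arc in the $s$-plane that starts at the origin.

Now expand both factors of $U$ in the Dyson series in $K_o$, and write out the matrix indices. A term with $N\ge1$ insertions is an integral, over $\tau$ and the $N$ insertion times, of a $z$-independent coefficient times $e^{-z\cdot s}$, where
\begin{equation}
s=\int_\tau^{\tau_*}dt\,\bigl(\lambda_{i(t)}+\lambda_{j(t)}\bigr)w .
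\label{eq:path}
\end{equation}
The labels $i(t)$ and $j(t)$ are constant between insertions. At each insertion, one of the two eigenvalues is replaced by a different one. The coefficients at order $N$ have total absolute integral at most $c^{N+1}/N!$ for some constant $c$. The series therefore defines a finite matrix-valued measure in the $s$-plane.

Each of these terms is spread over an area. Indeed, $\partial s/\partial\tau$ is a non-zero multiple of $w(\tau)$. For an insertion time $t$, condition (b) makes $\partial s/\partial t$ a non-zero multiple of $w(t)$. These vectors are independent, because $t>\tau$. Locally we can thus use $s$ and the other $N-1$ times as integration variables, so a set of zero area receives zero weight.

We have shown that
\begin{align}
G(\tau_*,k)&=\int e^{-z\cdot s}\,d\mu(s)+O\bigl(e^{-\epsilon(z_1+z_2)}\bigr),
\label{eq:rep}\\
\mu&=C_*\delta^2(s)-R_*(\nu+\nu')R_*\tr,\qquad
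\nu_{ij}=\int_{\tau_-}^{\tau_*}d\tau\,\Theta_{ij}\,\delta^2\bigl(s-s_{ij}(\tau)\bigr),
\label{eq:mu}
\end{align}
where $\nu'$ has an integrable density. The singular part of the weight $\mu$ consists exactly of the point mass and the arcs, to all orders in the mixing and in $e^2$.

In coordinate space, $e^{-z\cdot s}$ becomes
\begin{equation}
(4\pi)^{-3/2}s_1^{-1/2}s_2^{-1}\exp\bigl(-\eta^2/4s_1-x_\perp^2/4s_2\bigr).
\end{equation}
By Eq.~(\ref{eq:path}), $\tau_-^2s_1\le s_2\le\tau_*^2s_1$ on the support of $\mu$. The Gaussians are therefore uniformly bounded in a small complex neighbourhood of any real $x\ne0$. The remainder in Eq.~(\ref{eq:rep}) has an entire Fourier transform. Hence $G(\tau_*,x)$ is real-analytic for $x\ne0$.

\section{Reconstruction of the history}
\label{sec:rec}

Our main result is the following.

\medskip\noindent
\textbf{Theorem.} \emph{Suppose that the final correlators $G(\tau_f,x)$ of two regular histories agree in some neighbourhood of $x=0$. Then the histories have the same $\tau_f$. They also have the same $T(\tau)$, $\chi(\tau)$, $D(\tau)$ and $G(\tau,x)$ at all times after the later of their initial times.}
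\medskip

The last qualification is unavoidable, since any intermediate state can be declared to be the initial one.

By analyticity, the final correlators agree for all $x$, and hence for all $k$. In Steps 1--4 we show that $G(\tau_*,k)$ determines $\tau_*$ and the coefficients shortly before $\tau_*$. Step 5 extends this to the whole history.

\paragraph{Step 1: the weight near the origin.}
We first remove the unknown remainder in Eq.~(\ref{eq:rep}). We use a Laplace transform lemma familiar from inverse spectral theory~\cite{Simon}, followed by a moment argument of the kind used for the Radon transform~\cite{Strichartz}.

Let $m$ be a finite signed measure of compact support in $[0,\infty)$, with $\int e^{-\zeta y}dm(y)=O(e^{-\epsilon\zeta})$ as $\zeta\to+\infty$. The function
\begin{equation}
H(\zeta)=\int_{[0,\epsilon)}e^{\zeta(\epsilon-y)}\,dm(y)
\end{equation}
is entire, of exponential type, and bounded for ${\rm Re}\,\zeta\le0$. It is also bounded on the positive real axis, because the integrals over $[0,\infty)$ and over $[\epsilon,\infty)$ both are. The Phragm\'en--Lindel\"of theorem bounds it in the two remaining quadrants, so it is constant. It tends to zero as $\zeta\to-\infty$. Thus $m$ vanishes on $[0,\epsilon)$.

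Now let $\delta\mu$ be an entry of the difference of the two weights, and take the smaller of the two values of $\epsilon$. Apply the lemma along $z=\zeta(\theta,1-\theta)$, with $0<\theta<1$. For every smooth $\psi$ supported in $(-\infty,\epsilon)$, it gives
\begin{equation}
\int\psi\bigl(\theta s_1+(1-\theta)s_2\bigr)\,d\,\delta\mu=0 .
\end{equation}
Differentiating $N$ times at $\theta=\frac12$, we find
\begin{equation}
\int(s_1-s_2)^N\,\psi^{(N)}\bigl(\tfrac12(s_1+s_2)\bigr)\,d\,\delta\mu=0 .
\end{equation}
Every smooth function supported in $(-\infty,\epsilon)$ is of the form $\psi^{(N)}$, as one sees by integrating downwards from $\epsilon$. By the Stone--Weierstrass theorem, $\delta\mu$ vanishes in the triangle $s_1+s_2<2\epsilon$.

The Lebesgue decomposition of a measure is unique. The data therefore fix the point mass $C_*$ and, within the triangle, the measure $R_*\nu R_*\tr$.

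\paragraph{Step 2: the time and the diffusion eigenvalues.}
We have $\Theta_*=F_*$, and
\begin{equation}
F_{j0}=\gamma(\lambda_0+\lambda_j)u_0u_j,\qquad j=1,2,
\label{eq:F0j}
\end{equation}
because $A$ is block diagonal. Also $\hat u=\hat R\tr\hat q\ne0$. For $\tau$ near $\tau_*$, we thus have $\Theta_{00}\ne0$ and $(\Theta_{10},\Theta_{20})\ne0$, with both entries positive if $\lambda_1\not\equiv\lambda_2$. We shrink the triangle so that its arcs involve only such times.

The support of the $00$ entry of $R_*\nu R_*\tr$ is then the arc $s_{00}$. The support of the pair of entries $10$ and $20$ is the union of $s_{10}$ and $s_{20}$. Along any arc, Eq.~(\ref{eq:arc}) gives
\begin{equation}
\tau^2=\frac{ds_2}{ds_1},\qquad \lambda_i+\lambda_j=-\frac{ds_2}{d\tau}.
\label{eq:clock}
\end{equation}
The slope of an arc is therefore an absolute clock. In particular, $s_{00}$ determines $\tau_*$ and $\lambda_0(\tau)$.

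If $\lambda_1<\lambda_2$, a given $s_1>0$ corresponds to a later time on $s_{20}$ than on $s_{10}$. The arc $s_{20}$ is then steeper, and the two meet only at the origin. If $\lambda_1\equiv\lambda_2$, they coincide. The support distinguishes these cases, and Eq.~(\ref{eq:clock}) gives $\lambda_1(\tau)$ and $\lambda_2(\tau)$.

We also need $R_*$. Its $00$ entry is $\sqrt{C_{*00}}$. If there are two arcs, the vector-valued weight on $s_{j0}$ is a positive multiple of column $j$ of $\hat R_*$. This fixes the directions of the columns, and $\hat R_*\hat R_*\tr=\hat C_*$ fixes their lengths. If there is one arc, we choose $\hat R_*=\hat C_*^{1/2}$ in both histories.

\paragraph{Step 3: the source.}
Knowing $R_*$, we know each $\nu_{ij}$. Its arc is parametrised by the known function $s_{ij}(\tau)$, so we know $\Theta(\tau)$ near $\tau_*$. Symmetry of $K_d$ gives $\Theta_d=2VK_dV\tr$, and Eq.~(\ref{eq:V}) becomes
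\begin{equation}
\dot V=\tfrac12\Theta_d\,(V\tr)^{-1},\qquad V_*=1 .
\end{equation}
The right-hand side is locally Lipschitz on invertible matrices, and $V$ is invertible by Eq.~(\ref{eq:V}). This determines $V$, and hence $F=V^{-1}\Theta(V\tr)^{-1}$.

\paragraph{Step 4: the temperature and the modes.}
By Eq.~(\ref{eq:F0j}), we now know the non-zero two-vector $f=\gamma u_0\hat u$. Its direction $\ell=f/|f|$ is that of $\hat u$. The definition of $u$ gives $\dot u=A\tr u$, so the logarithmic derivatives of $u_0$ and $|\hat u|$ are $A_{00}$ and $\ell\tr\hat A\ell$. Eliminating $A$ with Eq.~(\ref{eq:F}), and using $\gamma=|f|/(u_0|\hat u|)$, we obtain
\begin{align}
\partial_\tau\ln u_0&=\tfrac12F_{00}-\lambda_0|f|\,\frac{u_0}{|\hat u|},\\
\partial_\tau\ln|\hat u|&=\tfrac12\ell\tr\hat F\ell-(\ell\tr\hat\Lambda\ell)\,|f|\,\frac{|\hat u|}{u_0}.
\end{align}
This is a closed, locally Lipschitz system for two positive functions, with known coefficients and known values at $\tau_*$. It determines $u$, and with it the temperature,
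\begin{equation}
T=\frac{e^2u_0|\hat u|}{\tau|f|}.
\label{eq:T}
\end{equation}

Equation~(\ref{eq:F}) now gives $A+A\tr$. The two histories can thus differ in $\hat A$ only by an antisymmetric $2\times2$ matrix. Since $\dot u=A\tr u$, that matrix annihilates $\hat u\ne0$, so it is zero. Finally, $\dot R=RA$ determines $R$, and Eq.~(\ref{eq:R}) gives $D$ and $\chi=C/\tau T$.

\paragraph{Step 5: continuation.}
Steps 1--4, applied at the final time, show that the histories have the same $\tau_f$ and agree shortly before it. Let $\tau_*$ be the smallest time such that their coefficients agree on $(\tau_*,\tau_f]$, with left limits taken at jumps. For each $k$, Eq.~(\ref{eq:G}) is a linear ordinary differential equation, and it has a unique solution backwards in time. The correlators therefore agree on $[\tau_*,\tau_f]$. If $\tau_*$ were later than both initial times, Steps 1--4 would extend the agreement to earlier times, contradicting its definition. This proves the theorem.

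\medskip
As an example, take an adiabatic expansion with constant $C$, a common diffusion coefficient $D=\lambda(\tau)\mathbf 1$, and $G(\tau_0,k)=C$. Write $\sigma=e^2q\tr D\chi q$ for the electric conductivity and $\Sigma(\tau)=\int_\tau^{\tau_f}\sigma\,dt$. Here $A=0$ and $K=\sigma uu\tr/|u|^2$, so $Vu=e^{-\Sigma}u$ and
\begin{equation}
G(\tau_f,k)=C-\frac{Cqq\tr C}{q\tr Cq}\int_{\tau_0}^{\tau_f}d\tau\;2\sigma\,e^{-2\Sigma-z\cdot s_{00}(\tau)} .
\end{equation}
The arc gives $\lambda(\tau)$, its weight gives $\sigma(\tau)$, and $T=e^2\lambda\,q\tr Cq/\tau\sigma$. For $e=0$, the correlator would equal $C$ whatever $\lambda$ and $T$ were. The theorem is therefore false without the Coulomb force.

The transverse information is also necessary. At $k_\perp=0$, Eq.~(\ref{eq:G}) is invariant under any smooth increasing change $\tau\to\tau'$ with
\begin{equation}
C'=C,\qquad \frac{D'd\tau'}{\tau'^2}=\frac{D\,d\tau}{\tau^2},\qquad \frac{T'}{\tau'}=\frac{T}{\tau}.
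\end{equation}

However, \emph{rapidity correlations alone determine $\chi(\tau)$ and $\lambda(\tau)$ if $D=\lambda\mathbf 1$ and the cooling curve $T(\tau)$ is known, with $\tau/T$ strictly increasing.} To see this, set $k_\perp=0$ and use $t=-\int_\tau^{\tau_f}\lambda\,d\tau'/\tau'^2$ as the time. The equations keep their form, with $\Lambda=\mathbf 1$, $\kappa^2=k_\eta^2$, and $\gamma$ replaced by $e^2\tau/T$. Now $K_o=0$, and the weight $\Theta\,dt$ sits at the known position $s_1=2(t_*-t)$. The one-dimensional lemma of Step 1 gives $C_*$ and $\Theta$, with $R_*=C_*^{1/2}$. Steps 3--5 then give $C$ and $\tau/T$ as functions of $t$. The cooling curve converts the latter into $\tau(t)$, and $\lambda=\tau^2dt/d\tau$.

\section{Observable correlations}

Experiments record momenta, so we must check that thermal motion does not erase the information. We use a sudden transverse expansion at $\tau_f$, as in Ref.~\cite{LSS}, followed by isotropic emission in the rest frame of each cell~\cite{SR}. A cell with $|x_\perp|<r_0$ acquires the four-velocity $v(x)$ with longitudinal rapidity $\eta$ and radial rapidity $\alpha|x_\perp|$, where $\alpha>0$. This maps the cylinder one-to-one onto a tube in the unit hyperboloid $H^3$, with a Jacobian bounded above and below.

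Let hadron species $a$ have mass $m_a$ and charges $b_a=(I_3,B,S)$. Its net density is proportional to $b_a\tr C_f^{-1}\rho$~\cite{Pratt}, where $C_f=C(\tau_f)$. Its invariant spectrum is $\phi_a(p\cdot v/m_a)$, with $\phi_a(y)\propto y\,e^{-m_ay/T_f}$. With self-correlations removed, the correlation of the net yields is
\begin{align}
P_{aa'}(p,p')&=\int d^3x\,d^3x'\,
\phi_a\Bigl(\frac{p\cdot v(x)}{m_a}\Bigr)\,\Gamma_{aa'}(x-x')\,
\phi_{a'}\Bigl(\frac{p'\cdot v(x')}{m_{a'}}\Bigr),\\
\Gamma_{aa'}&=b_a\tr C_f^{-1}\bigl(G-C_f\delta^3\bigr)C_f^{-1}b_{a'} .
\end{align}
We take the freeze-out state, meaning $C_f$, $\alpha$, $r_0$ and the $\phi_a$, as given. Then \emph{the pion, kaon and proton correlations $P_{aa'}$ in any open set of momenta determine the history, in the sense of the theorem.}

For the proof, consider the differences $\delta P$ and $\delta\Gamma$ between two histories. Since $\delta\Gamma$ is bounded in $k$, it defines a bounded operator on $L^2$ of the cylinder. We transfer it to the tube and extend it by zero to $L^2(H^3)$. Then $\delta P_{aa'}$ is the kernel of $\Phi_a\,\delta\Gamma_{aa'}\,\Phi_{a'}$, where $\Phi_a$ is convolution with $\phi_a$ on $H^3$. The function $v\mapsto\phi_a(p\cdot v/m_a)$ depends holomorphically on $p$, in $L^2$, as long as ${\rm Re}\,p$ is future timelike. Hence $\delta P$ is analytic, and it vanishes everywhere if it vanishes on an open set.

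The Fourier transform on $H^3$ is unitary, with spectral measure proportional to $\omega^2d\omega$~\cite{Helgason}. It turns $\Phi_a$ into multiplication by
\begin{equation}
\frac{4\pi}{\omega}\int_0^\infty dr\,\phi_a(\cosh r)\sinh r\,\sin\omega r .
\end{equation}
This function is entire and not identically zero, so its zeros are isolated. Thus $\Phi_a$ is injective and, being self-adjoint, has dense range. It follows that $\delta\Gamma_{aa'}=0$ on the cylinder. The charge vectors of $\pi^+$, $K^+$ and $p$ are linearly independent. The two correlators $G$ therefore agree near $x=0$, and the theorem applies.

The size of the Coulomb damping can be bounded with far less information. Let $G_{QQ}=q\tr Gq$. At $k=0$, Eq.~(\ref{eq:G}) gives $\dot G_{QQ}=-2\sigma G_{QQ}$ for any matrix $D$. So $e^{-2\Sigma(\tau)}$ is the surviving fraction of a long-wavelength electric charge fluctuation present at time $\tau$.

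Suppose that the charges are initially produced in balancing pairs, so that $G(\tau_0,k)=k_\eta^2G_\parallel+k_\perp^2G_\perp+o(k^2)$ with $G_\parallel,G_\perp\ge0$. Then $G=O(k^2)$ at all times. To this order, Eq.~(\ref{eq:G}) closes:
\begin{equation}
\dot G_{QQ}=-2\sigma\bigl(G_{QQ}-\tau T\kappa^2/e^2\bigr).
\end{equation}
Write $G_{QQ}(\tau_f,k)=M_\parallel k_\eta^2+M_\perp k_\perp^2+o(k^2)$, where the coefficients are fixed by the second moments of the correlator. With $dW=2\sigma e^{-2\Sigma}d\tau$, integration gives
\begin{equation}
e^2M_\parallel\ge\int\frac{T}{\tau}\,dW,\qquad
e^2M_\perp\ge\int\tau T\,dW ,
\end{equation}
with equality if the initial correlator vanishes. These are the analogues, for an expanding plasma, of the Stillinger--Lovett sum rule~\cite{SL}. If $T\ge T_f$ throughout, the Cauchy--Schwarz inequality yields
\begin{equation}
1-e^{-2\Sigma(\tau_0)}=\int dW\le\frac{e^2}{T_f}\sqrt{M_\parallel M_\perp}\,.
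\label{eq:bound}
\end{equation}
The constant cannot be improved. Equality is approached when the initial correlator vanishes and conduction is concentrated near $\tau_f$.

As a rough estimate of the effect, take the diffusion coefficient $2.3/2\pi T$ found in Ref.~\cite{Savchuk}, with $q\tr\chi q=T^2/2$ and $T=200$~MeV. Then $\sigma\approx3$~MeV, and $2\Sigma\approx0.3$ over 10~fm/$c$. Most of the signal survives, but the damping is not negligible.

\section{Conclusions}

Within linear diffusion on a Bjorken background, the final charge correlators determine the whole regular history, including the temperature and the non-commuting susceptibility and diffusion matrices. Eliminating $\tau$ gives $\chi$ and $D$ along the cooling curve. Within this model, we can also answer the question about electric charge raised in Ref.~\cite{R}. The Coulomb force damps the signal by no more than Eq.~(\ref{eq:bound}) allows, and it reveals adiabatic stages that global charges would miss.

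The theorem concerns exact data. Its proof uses analytic continuation and an inverse Laplace transform, and we have no estimate of how it amplifies errors in the data or the model. Only Eq.~(\ref{eq:bound}) is free of these steps. We have also assumed that resonance decays are subtracted and that isospin breaking in $\chi$ and $D$ is negligible. Transverse gradients during the evolution and a finite relaxation time of the current, both included in Ref.~\cite{Savchuk}, are not covered. Whether uniqueness persists with them remains open.

\end{document}
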